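\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\wed}{\wedge}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\mab}{\mathcal{M}_{\alpha}}
\newcommand{\Fa}{\mathcal{F}_{\alpha}}
\newcommand{\Sa}{\widehat{S}_{\alpha}}
\newcommand{\pot}{\mathcal{H}}
\numberwithin{equation}{section}

\newcommand{\dimo}[1][]{\noindent\textbf{Proof#1}. }
\newcommand{\fine}{\begin{flushright}\textsc{Q.E.D.}\end{flushright}}

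\begin{document}
\title{Twisted cscK metrics and slope stability\\ without weak geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Stoppa's theorem that a K\"ahler class containing a twisted constant scalar curvature K\"ahler (cscK) metric is slope semistable with respect to every effective divisor.

The argument includes a proof of the lower bound for the twisted K-energy. This comes from solving a nondegenerate Monge-Amp\`ere equation twice, with the first solution serving as a weight for the second. No estimate on the solutions is required. The slope inequality then follows from Stokes' theorem and Fatou's lemma, whatever the singularities and multiplicities of the divisor.
\end{abstract}

\section{Introduction}
Ross-Thomas \cite{RT} showed that a cscK metric on a polarised manifold forces a slope inequality for each subscheme, and conjectured an analogue for arbitrary K\"ahler classes. Stoppa \cite{St} proved this for effective divisors, and more generally for the twisted equation which occurs in the work of Fine \cite{Fi} and Song-Tian \cite{ST}.

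His proof, like the later ones, rests on the fact that a solution minimises the K-energy. For a general K\"ahler class this fact has been obtained from a delicate study of weak geodesics in the space of K\"ahler metrics.

The purpose of this paper is to prove Stoppa's theorem, the minimising property included, by calculations with smooth forms. The only substantial result we quote is the classical solvability of the nondegenerate Dirichlet problem for the complex Monge-Amp\`ere equation, Theorem \ref{dirichlet} below.

\subsection{The twisted cscK equation.}
Throughout, $M$ is a compact connected K\"ahler manifold of dimension $n$, $\Omega$ is a K\"ahler class, and $\alpha\geq 0$ is a smooth closed $(1,1)$-form. We put $d^c=\frac{i}{4\pi}(\delbar-\del)$, so that $dd^c=\frac{i}{2\pi}\del\delbar$ and $\Ric(\om)=-dd^c\log\om^n$ represents $c_1(M)$. Traces are defined by $\Lambda_\om\theta\,\om^n=n\,\theta\wed\om^{n-1}$, and $S(\om)=\Lambda_\om\Ric(\om)$. A K\"ahler form $\om\in\Omega$ is \emph{twisted cscK} if
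\begin{equation}\label{twist}
S(\om)-\Lambda_\om\alpha=\Sa,\qquad\text{where }\ \Sa=\frac{n\,(c_1(M)-[\alpha])\cdot\Omega^{n-1}}{\Omega^n}.
\end{equation}

\subsection{The obstruction.}
Let $D$ be an effective divisor, possibly singular or nonreduced. In cohomological expressions $D$ stands for $c_1(\olo(D))$.
\begin{definition}\label{poly}
The \emph{Seshadri constant} $\epsilon(D,\Omega)$ is the supremum of those $x$ for which $\Omega-xD$ is a K\"ahler class. With
\[
\alpha_1(x)=\frac{D\cdot(\Omega-xD)^{n-1}}{(n-1)!},\qquad
\alpha_2(x)=\frac{D\cdot(c_1(M)-[\alpha]-D)\cdot(\Omega-xD)^{n-2}}{2(n-2)!}
\]
(and $\alpha_2=0$ if $n=1$), the \emph{twisted Ross-Thomas polynomial} is
\[
\Fa(\lambda)=\int_0^\lambda(\lambda-x)\,\alpha_2(x)\,dx+\frac{\lambda}{2}\,\alpha_1(0)-\frac{\Sa}{2}\int_0^\lambda(\lambda-x)\,\alpha_1(x)\,dx.
\]
\end{definition}
\begin{theorem}[Stoppa]\label{main}
Suppose $\Omega$ contains a solution of \eqref{twist}. Then $\Fa(\lambda)\geq0$ for every effective divisor $D$ and every $0\leq\lambda\leq\epsilon(D,\Omega)$.
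\end{theorem}
The case $\alpha=0$ is the conjecture of Ross-Thomas for divisors.
\begin{remark}\label{conventions}
This is Theorem 1.3 in the arXiv version of \cite{St}. Two points should be noted when comparing the statements.

The formulae for $\alpha_1,\alpha_2$ displayed there are misprinted, as they omit the restriction to $D$. We use the Riemann-Roch coefficients of $D$, for which $\alpha=0$ gives the slope inequality of \cite{RT}, as \cite{St} intends. Section \ref{examples} shows that the correction is necessary.

Also, \cite{St} introduces $\epsilon(D,\Omega)$ through the cone of numerically positive classes, and rewrites it in the above form before using it. We take that form as the definition. By Demailly-P\u{a}un \cite{DP} it is the first positive $x$ at which $\Omega-xD$ ceases to be numerically positive.
\end{remark}

\subsection{K-energy.}
Fix a K\"ahler form $\om\in\Omega$. Let $\pot$ be the convex set of smooth functions $\phi$ with $\om_\phi=\om+dd^c\phi>0$, and write $\mu_\phi=\om_\phi^n/n!$ and $\Lambda_\phi=\Lambda_{\om_\phi}$. For a closed real $(1,1)$-form $\theta$, the $1$-forms
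\[
\delta I=\int_M\delta\phi\,\mu_\phi,\qquad \delta J_\theta=\int_M\delta\phi\,\Lambda_\phi\theta\,\mu_\phi
\]
on $\pot$ are closed, because $\int_M f\,dd^cg\wed\xi$ is symmetric in $f,g$ for any closed $(n-1,n-1)$-form $\xi$. They define functionals $I,J_\theta$ vanishing at $0$.
\begin{definition}\label{kenergy}
The \emph{twisted K-energy}, written in the form due to Chen \cite{Ch2} and Tian, is
\[
\mab=\Ent+\Sa I+J_{\alpha-\Ric(\om)},\qquad \Ent(\phi)=\int_M\log\Big(\frac{\mu_\phi}{\mu_0}\Big)\mu_\phi .
\]
\end{definition}
As in \cite{St}, we play a lower bound for $\mab$ against its growth along a degeneration.
\begin{theorem}\label{lower}
If $\om$ solves \eqref{twist} then $\mab\geq0$ on $\pot$.
\end{theorem}
\begin{theorem}\label{upper}
For any K\"ahler form $\om\in\Omega$ and $0<\lambda<\epsilon(D,\Omega)$ there is a path $\phi_t\in\pot$, $t\geq0$, such that
\[
\limsup_{t\to\infty}\frac{\mab(\phi_t)}{t}\leq2\Fa(\lambda).
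\]
\end{theorem}
Together these give $\Fa(\lambda)\geq 0$ for $0<\lambda<\epsilon(D,\Omega)$, and Theorem \ref{main} follows by continuity. They are proved in Sections \ref{lower_section} and \ref{upper_section} respectively.

\subsection{Earlier proofs.}
For polarised manifolds semistability can be derived from the Bergman kernel expansion, see Donaldson \cite{Do} and, with a twist, Dervan \cite{De}. For general classes \cite{St} deduces the lower bound from the partial regularity theory of Chen-Tian \cite{CT}. The usual source today is the theorem of Berman-Berndtsson \cite{BB} that the K-energy is convex along Chen's weak geodesics. Its proof uses their bounded Laplacian, together with the plurisubharmonic variation and the asymptotics of local Bergman kernels. Chen-Li-P\u{a}un \cite{CLP} replace the Bergman kernels by fibrewise Aubin-Yau equations (for related approximations of the entropy see Darvas-Zhang \cite{DZ1}, \cite{DZ2}). They also show, using Chen's uniform second order estimate, that a truncated K-energy is almost convex along $\eps$-geodesics.

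Our proof of Theorem \ref{lower} is closest to Chen's original argument \cite{Ch1}. That argument differentiates the K-energy twice along an $\eps$-geodesic, and assumes $c_1(M)\leq0$ in order to discard a Ricci term. We remove the assumption by putting a weight $e^{-A\psi}$ into the $\eps$-geodesic equation, where $\psi$ is itself an $\eps$-geodesic. The Ricci term is then bounded by a mixed volume, which Stokes' theorem evaluates. Weights of this shape are used in \cite{BB} and \cite{CLP} to truncate the entropy, and Hisamoto \cite{Hi} adapts the right hand side of the $\eps$-geodesic equation in another way, for another purpose. The existence theorem we quote is only the first step in the construction of weak geodesics in \cite{Ch1}. We need neither the estimates uniform in $\eps$ nor any of the later theory.

The path in Theorem \ref{upper} is essentially that of \cite{St}, and goes back to the concentration of mass in \cite{DP}. In \cite{St} it is analysed by local expansions and limits of currents. Dervan-Ross \cite{DR} and Sj\"ostr\"om Dyrefelt \cite{SD} treat all K\"ahler test configurations, using resolution of singularities. Since only an upper bound is needed, we are able to work globally on $M$ without examining the local structure of $D$.

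\section{Lower bound for the K-energy}\label{lower_section}
Write $\Delta_\phi=\Lambda_\phi dd^c$ and $|\del f|^2_\phi=\Lambda_\phi(df\wed d^cf)$. For a smooth path $\phi=\phi_t$ in $\pot$ put
\[
\kappa(\phi)=\ddot\phi-|\del\dot\phi|_\phi^2,
\]
so that geodesics are the paths with $\kappa=0$. We start with the standard variational formulae (see \cite{Ma}, \cite{Ch1}, \cite{St}), and include their derivation.
\begin{lemma}\label{variations}
Along any smooth path in $\pot$,
\begin{align}
\frac{d}{dt}\mab&=\int_M\dot\phi\,\big(\Sa+\Lambda_\phi\alpha-S(\om_\phi)\big)\mu_\phi,\label{first}\\
\frac{d^2}{dt^2}\mab&\geq\int_M\kappa(\phi)\big(\Sa+\Lambda_\phi\alpha-S(\om_\phi)\big)\mu_\phi.\label{second}
\end{align}
\end{lemma}
\dimo We have $\frac{d}{dt}\mu_\phi=\Delta_\phi\dot\phi\,\mu_\phi$ and $dd^c\log(\mu_\phi/\mu_0)=\Ric(\om)-\Ric(\om_\phi)$. Hence
\[
\frac{d}{dt}\Ent=\int_M\dot\phi\,\big(\Lambda_\phi\Ric(\om)-S(\om_\phi)\big)\mu_\phi,
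\]
which gives \eqref{first}.

Let $\beta=d\dot\phi\wed d^c\dot\phi\geq0$ and let $\theta$ be a fixed closed real $(1,1)$-form. Integration by parts and the pointwise identity
\[
n(n-1)\,\beta\wed\theta\wed\om_\phi^{n-2}=\big(\Lambda_\phi\beta\,\Lambda_\phi\theta-(\beta,\theta)_\phi\big)\om_\phi^n
\]
show that
\begin{align*}
\frac{d}{dt}\int_M\dot\phi\,\mu_\phi&=\int_M\kappa(\phi)\,\mu_\phi,\\
\frac{d}{dt}\int_M\dot\phi\,\Lambda_\phi\theta\,\mu_\phi&=\int_M\big(\kappa(\phi)\Lambda_\phi\theta+(\beta,\theta)_\phi\big)\mu_\phi.
\end{align*}
In \eqref{first} the form $\theta=\alpha-\Ric(\om_\phi)$ also varies, with derivative $dd^c\Delta_\phi\dot\phi$. This contributes a further term $\int_M(\Delta_\phi\dot\phi)^2\mu_\phi$. So the left side of \eqref{second} minus the right side equals
\[
\int_M(\beta,\alpha)_\phi\,\mu_\phi+\int_M\Big((\Delta_\phi\dot\phi)^2-(\beta,\Ric(\om_\phi))_\phi\Big)\mu_\phi.
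\]
The first integral is nonnegative since $\alpha,\beta\geq0$. By Bochner's formula the second is the squared $L^2$ norm of $\delbar\,\nabla^{1,0}\dot\phi$.
\fine

Next we recall how to prescribe $\kappa(\phi)\mu_\phi$. The following result goes back to Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS}, Guan \cite{Gu} and Chen \cite{Ch1}. As stated it is the case of \cite[Theorem 1.1]{GL} in which the subsolution is $0$; see also the exposition in \cite{Bo}.
\begin{theorem}\label{dirichlet}
Let $(X,\Phi_0)$ be a compact connected K\"ahler manifold of dimension $N\geq2$ with nonempty smooth boundary, and let $\nu$ be a smooth volume form with $0<\nu\leq\Phi_0^N$. There is a function $u$, smooth up to the boundary, such that
\[
\Phi_0+dd^cu>0,\qquad(\Phi_0+dd^cu)^N=\nu,\qquad u|_{\del X}=0.
\]
\end{theorem}
The solution is unique by the maximum principle.

We take $X=M\times\Sigma$, where $\Sigma$ is the cylinder with holomorphic coordinate $t+is$, $t\in[0,1]$, $s\in\mathbb{R}/4\pi\mathbb{Z}$. Thus $d^ct=ds/4\pi$ and $\int_\Sigma dt\wed d^ct=1$. A smooth path $\phi:[0,1]\to\pot$ is a function on $X$ independent of $s$, and determines the form $\Phi=\om+dd^c\phi$, with $dd^c$ now taken on $X$. This restricts to $\om_{\phi_t}$ on the slices $M\times\{t+is\}$, and expanding the determinant gives
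\begin{equation}\label{det}
\frac{\Phi^{n+1}}{(n+1)!}=\kappa(\phi)\,\mu_\phi\wed dt\wed d^ct.
\end{equation}
So $\Phi$ is K\"ahler exactly when $\kappa(\phi)>0$, and then the volume of $(X,\Phi)$ is
\[
\vol(\phi)=\int_0^1\!\!\int_M\kappa(\phi)\,\mu_\phi\,dt.
\]
\begin{corollary}\label{paths}
Given $v\in\pot$ and a smooth function $f>0$ on $M\times[0,1]$, there is a smooth path $\phi$ in $\pot$ from $0$ to $v$ with $\kappa(\phi)\mu_\phi=f\mu_0$.
\end{corollary}
\dimo Along the path $\phi^0=tv+Bt(t-1)$ we have
\[
\kappa(\phi^0)\mu_{\phi^0}=\big(2B-|\del v|^2_{tv}\big)\mu_{tv},
\]
which exceeds $f\mu_0$ if the constant $B$ is large. Apply Theorem \ref{dirichlet} to the corresponding K\"ahler form $\Phi_0$ and to $\nu=(n+1)!\,f\mu_0\wed dt\wed d^ct$. By uniqueness $u$ is independent of $s$, and we take $\phi=\phi^0+u$.
\fine

The next lemma will control the Ricci term.
\begin{lemma}\label{mixed}
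Let $\phi,\psi:[0,1]\to\pot$ be smooth paths with the same endpoints, with $\kappa(\phi),\kappa(\psi)>0$ and $\vol(\phi)=\vol(\psi)=\eps$. Then
\[
\int_0^1\!\!\int_M\kappa(\phi)\,\Lambda_\phi\om_\psi\,\mu_\phi\,dt\leq(n+1)\eps.
\]
\end{lemma}
\dimo Let $\Phi,\Psi$ be the two K\"ahler forms on $X$. Since $\psi-\phi$ vanishes on $\del X$, we have $d^c(\psi-\phi)=(\dot\psi-\dot\phi)\,d^ct$ there. Stokes' theorem gives, for $0\leq k\leq n$,
\[
\int_X(\Psi-\Phi)\wed\Psi^k\wed\Phi^{n-k}=\int_{\del X}(\dot\psi-\dot\phi)\,d^ct\wed\om_\psi^k\wed\om_\phi^{n-k}.
\]
These $n+1$ numbers are equal, because $\om_\psi=\om_\phi$ for $t=0,1$. Their sum is $\int_X(\Psi^{n+1}-\Phi^{n+1})=0$, so they all vanish. Taking $k=0$,
\[
\int_X\Lambda_\Phi\Psi\,\frac{\Phi^{n+1}}{(n+1)!}=\int_X\frac{\Psi\wed\Phi^n}{n!}=\int_X\frac{\Phi^{n+1}}{n!}=(n+1)\eps.
\]
Extend a unitary frame for $\om_\phi$ on a slice to a unitary frame for $\Phi$. As $\Psi>0$, this shows that $\Lambda_\phi\om_\psi\leq\Lambda_\Phi\Psi$. Now use \eqref{det}.
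\fine

\dimo[ of Theorem \ref{lower}] Choose $A>0$ with $\Ric(\om)\leq A\om$. Fix $v\in\pot$ and $\eps>0$. By Corollary \ref{paths} we can find first a path $\psi$ and then a path $\phi$, both from $0$ to $v$, with
\begin{equation}\label{two}
\kappa(\psi)\,\mu_\psi=a\,\mu_0,\qquad\kappa(\phi)\,\mu_\phi=b\,e^{-A\psi}\mu_0.
\end{equation}
Here the constants $a,b>0$ are chosen so that each right hand side has integral $\eps$ over $M\times[0,1]$. Thus $\vol(\psi)=\vol(\phi)=\eps$.

Write $\kappa=\kappa(\phi)>0$. Applying $dd^c\log$ on $M$ to the second equation in \eqref{two}, we get
\[
\Ric(\om_\phi)=dd^c\log\kappa+\Ric(\om)+A\,dd^c\psi\leq dd^c\log\kappa+A\,\om_\psi.
\]
Take the trace, multiply by $\kappa$ and integrate. Since
\[
\int_M\kappa\,\Delta_\phi\log\kappa\,\mu_\phi=-\int_M\kappa^{-1}|\del\kappa|^2_\phi\,\mu_\phi\leq0,
\]
the result is
\[
\int_M\kappa\,S(\om_\phi)\,\mu_\phi\leq A\int_M\kappa\,\Lambda_\phi\om_\psi\,\mu_\phi.
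\]
As $\kappa\,\Lambda_\phi\alpha\geq0$, inequality \eqref{second} now yields
\[
\frac{d^2}{dt^2}\mab(\phi_t)\geq-E(t),\qquad E(t)=\int_M\kappa\,\big(|\Sa|+A\,\Lambda_\phi\om_\psi\big)\mu_\phi\geq0.
\]
By Lemma \ref{mixed}, $\int_0^1E\,dt\leq C\eps$ with $C=|\Sa|+(n+1)A$.

Because $\om$ solves \eqref{twist}, the derivative \eqref{first} vanishes at $t=0$. It is therefore at least $-C\eps$ on all of $[0,1]$. Since $\mab(0)=0$ we obtain $\mab(v)\geq-C\eps$, and $\eps>0$ was arbitrary.
\fine

\section{Proof of the stability condition}\label{upper_section}
It remains to prove Theorem \ref{upper}. The class $\Omega-\lambda D$ is K\"ahler, by convexity of the K\"ahler cone. So by the $\del\delbar$-lemma $\olo(D)$ has a Hermitian metric whose Chern form $\Theta$ satisfies
\[
\eta=\om-\lambda\Theta>0.
\]
Let $\rho$ be the squared norm of a section with divisor $D$. For $t\geq0$ define smooth functions on $M$ by
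\[
\phi_t=\lambda\log(\rho+e^{-t}),\qquad m=m_t=\frac{\lambda\rho}{\rho+e^{-t}}=\lambda+\dot\phi_t,
\]
and put $\om_t=\om+dd^c\phi_t$. Note that $0\leq m\leq\lambda$, and that $m\to\lambda$ on $M\setminus D$ as $t\to\infty$.

On $M\setminus D$ the $1$-form $\zeta=d^c\log\rho$ satisfies $d\zeta=-\Theta$ and $m\zeta=d^c\phi_t$. Hence
\begin{equation}\label{form}
\om_t=\om-m\Theta+dm\wed\zeta.
\end{equation}
\begin{lemma}\label{family}
The forms $\om_t$ are K\"ahler and converge pointwise to $\eta$ on $M\setminus D$. Moreover $\om_t^n\leq Ce^t\om^n$ with $C$ independent of $t$.
\end{lemma}
\dimo We have
\begin{equation}\label{rankone}
dm\wed\zeta=\frac{\lambda e^{-t}}{(\rho+e^{-t})^2}\,\gamma,\qquad\gamma=\frac{d\rho\wed d^c\rho}{\rho}.
\end{equation}
Locally $\rho=|w|^2e^{-g}$ with $w$ holomorphic and $g$ smooth, and then
\[
\gamma=\frac{i}{2\pi}\,e^{-g}\,(dw-w\,\del g)\wed\overline{(dw-w\,\del g)}.
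\]
So $\gamma$ extends to a smooth semipositive form on $M$ with $\gamma\wed\gamma=0$. Its coefficient in \eqref{rankone} is at most $\lambda e^t$, and tends to $0$ off $D$. The remaining term $\om-m\Theta$ in \eqref{form} is at each point a convex combination of $\om$ and $\eta$, and tends to $\eta$ off $D$. All three claims follow.
\fine

We estimate the terms of $\mab(\phi_t)$ separately, beginning with the entropy.
\begin{lemma}\label{entropy}
\[
\limsup_{t\to\infty}\frac{\Ent(\phi_t)}{t}\leq\frac{\Omega^n-(\Omega-\lambda D)^n}{n!}=\int_0^\lambda\alpha_1(x)\,dx.
\]
\end{lemma}
\dimo Let $f_t=\om_t^n/\om^n$. By Lemma \ref{family} the functions $t^{-1}f_t\log(Ce^t/f_t)$ are nonnegative and converge almost everywhere to $\eta^n/\om^n$. Their integrals against $\mu_0$ are
\[
\Big(1+\frac{\log C}{t}\Big)\frac{\Omega^n}{n!}-\frac{\Ent(\phi_t)}{t}.
\]
By Fatou's lemma the lower limit of this expression is at least $\int_M\eta^n/n!=(\Omega-\lambda D)^n/n!$.
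\fine

One formula covers both $I$ and $J_\theta$.
\begin{lemma}\label{energy}
Let $0\leq k\leq n$ and let $\xi$ be a smooth closed form of degree $2(n-k)$. Then
\[
\lim_{t\to\infty}\int_M\dot\phi_t\,\om_t^k\wed\xi=\int_0^\lambda\big((\Omega-xD)^k-\Omega^k\big)\cdot[\xi]\,dx.
\]
\end{lemma}
\dimo For $k=0$ both sides vanish, by bounded convergence. For $k\geq1$ consider
\[
G=\int_0^m kx\,(\om-x\Theta)^{k-1}dx.
\]
This is a polynomial in $m$ without constant term, whose coefficients are smooth closed forms on $M$. Since $m\zeta=d^c\phi_t$, the form $\zeta\wed G$ extends smoothly across $D$. On $M\setminus D$,
\[
d(\zeta\wed G)=-\Theta\wed G+km\,dm\wed\zeta\wed(\om-m\Theta)^{k-1},
\]
while integration by parts in $x$ gives
\[
-\Theta\wed G=m(\om-m\Theta)^k-\int_0^m(\om-x\Theta)^kdx.
\]
Comparing with the $k$-th power of \eqref{form}, we find
\[
d(\zeta\wed G)=m\,\om_t^k-\int_0^m(\om-x\Theta)^kdx.
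\]
By continuity this holds on all of $M$. Stokes' theorem and bounded convergence now give
\[
\int_Mm\,\om_t^k\wed\xi=\int_M\Big(\int_0^m(\om-x\Theta)^kdx\Big)\wed\xi\ \longrightarrow\ \int_0^\lambda(\Omega-xD)^k\cdot[\xi]\,dx.
\]
Finally $\dot\phi_t=m-\lambda$ and $\int_M\om_t^k\wed\xi=\Omega^k\cdot[\xi]$.
\fine

\dimo[ of Theorem \ref{upper}] By Definition \ref{poly},
\begin{align*}
\frac{d}{dx}\,\frac{(\Omega-xD)^n}{n!}&=-\alpha_1(x),\\
\frac{d}{dx}\,\frac{([\alpha]-c_1(M))\cdot(\Omega-xD)^{n-1}}{(n-1)!}&=2\alpha_2(x)-\alpha_1'(x).
\end{align*}
Also $\int_0^\lambda(P(x)-P(0))\,dx=\int_0^\lambda(\lambda-x)P'(x)\,dx$ for any polynomial $P$. Apply Lemma \ref{energy} with $k=n$, $\xi=1$, and then with $k=n-1$, $\xi=\alpha-\Ric(\om)$. This gives
\begin{align*}
\lim_{t\to\infty}\frac{d}{dt}I(\phi_t)&=-\int_0^\lambda(\lambda-x)\,\alpha_1\,dx,\\
\lim_{t\to\infty}\frac{d}{dt}J_{\alpha-\Ric(\om)}(\phi_t)&=\int_0^\lambda(\lambda-x)(2\alpha_2-\alpha_1')\,dx\\
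&=2\int_0^\lambda(\lambda-x)\,\alpha_2\,dx+\lambda\alpha_1(0)-\int_0^\lambda\alpha_1\,dx.
\end{align*}
The quotients $I(\phi_t)/t$ and $J_{\alpha-\Ric(\om)}(\phi_t)/t$ have the same limits as these derivatives. Substitute them, with Lemma \ref{entropy}, into Definition \ref{kenergy}. The two terms $\int_0^\lambda\alpha_1\,dx$ cancel, and what remains is
\[
\limsup_{t\to\infty}\frac{\mab(\phi_t)}{t}\leq2\int_0^\lambda(\lambda-x)\,\alpha_2\,dx+\lambda\alpha_1(0)-\Sa\int_0^\lambda(\lambda-x)\,\alpha_1\,dx.
\]
The right hand side is $2\Fa(\lambda)$.
\fine
This completes the proof of Theorem \ref{main}.

\section{Examples}\label{examples}
We close with two checks on the form of the statements. Let $M$ be a curve with Euler characteristic $\chi$, let $V=\int_M\Omega$, and take $\alpha=0$.

\subsection{A reduced point.}
If $D$ is a point then $\epsilon(D,\Omega)=V$ and
\[
\mathcal{F}_0(\lambda)=\frac{\lambda}{2}-\frac{\chi\lambda^2}{4V}.
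\]
On $\mathbb{P}^1$ this vanishes at $\lambda=V$, so Theorem \ref{main} is sharp. The misprinted coefficients mentioned in Remark \ref{conventions} would read $\alpha_1=V-x$ and $\alpha_2=\chi/2$. They would give the value $V^2(6+\chi)/12$ at $\lambda=V$, which is negative for a hyperbolic curve of genus at least $5$.

\subsection{A multiple point.}
If $D$ is a point with multiplicity $r\geq2$, then \eqref{rankone} gives the better bound $\om_t\leq Ce^{t/r}\om$. The proof of Lemma \ref{entropy} then yields its conclusion with the right hand side divided by $r$. So along our path the inequality in Theorem \ref{upper} can be strict for nonreduced divisors.

\end{document}
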